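\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}\def\gk{{\mathfrak k}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}
\def\Com{\operatorname{Com}}\def\Hol{\mathrm{Hol}}
\def\dv{\operatorname{div}}\def\gr{\operatorname{gr}}\def\cl{\mathrm{cl}}

\begin{document}
\pagestyle{plain}

\title{Special holonomy algebras as commutants in the chiral de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact Ricci-flat manifold $M$, the conformal vector of the chiral de Rham complex $\Omega(M)$ is a sum of two commuting Virasoro elements. We determine their commutants. Once the metric is rescaled by any factor outside a countable set, both are isomorphic to an explicit subalgebra of a free field algebra which depends only on the holonomy group of $M$. For holonomy $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$, this is respectively Odake's algebra, the $N=4$ superconformal algebra, and the two Shatashvili-Vafa algebras. The two copies form a Howe pair inside $\Omega(M)$. We also show that the Shatashvili-Vafa algebras are the intersections of the algebras attached to the halves of a connected sum.
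\end{abstract}

\maketitle

\section{Introduction}

A standard way to cut a new vertex algebra out of a given one is to pass to the commutant of a subalgebra \cite{GKO,FZ}. Two subalgebras which are each other's commutants are called a \emph{Howe pair}. Finding elements of a commutant is usually a matter of calculation, and the hard part is to show that none are missing. Creutzig and Linshaw did this for Odake's algebra \cite{CL}. They identified it with a commutant inside the $bc\beta\gamma$-system of rank $3$, by comparison with a limit in which the commutant becomes an algebra of invariants. Odake's algebra, however, comes from geometry. It was introduced as the chiral algebra of a sigma model on a Calabi-Yau threefold \cite{O}, and there is a similar algebra for each Ricci-flat holonomy group \cite{HP,SV}. Calling it \emph{the} chiral algebra involves two assertions: these fields are chiral, and for a generic target with the given holonomy no others are.

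Both assertions have a precise meaning in the chiral de Rham complex $\Omega(M)$ of a smooth manifold \cite{MSV,LL}. The first has been studied extensively. Two commuting copies of the expected algebra were constructed for $N=2$ and $N=4$ supersymmetry in \cite{H1}, building on \cite{BHS}, for Odake's algebra on threefolds in \cite{EHKZ}, and for $G_2$ in \cite{RD}; see the survey \cite{H2}. The second asks for the full commutant of one copy. The closest result that we know concerns a different object, the holomorphic chiral de Rham sheaf, whose global sections on compact Ricci-flat K\"ahler manifolds were found by Song and Linshaw-Song \cite{So,LS2}. That sheaf does not involve the metric, and it has no analogue for exceptional holonomy.

We treat all compact Ricci-flat manifolds. Let $(M,g)$ be one, of dimension $n$ and with holonomy group $\Hol$. The conformal vector of $\Omega(M)$ splits into commuting Virasoro elements $L_+$ and $L_-$, and we put
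$$\cC_\pm=\Com(L_\mp,\Omega(M)).$$
In Section 2 we attach to $\Hol$ a subalgebra $\cO_{\Hol}$ of the algebra of $n$ free bosons and $n$ free fermions. Our main result, Theorem \ref{main}, is that for the metrics $g/\hbar$,
$$\cC_+\cong\cO_{\Hol}\cong\cC_-$$
for all $\hbar>0$ outside a countable set. In each fixed conformal weight the exceptional values are discrete, and there are none at sufficiently large volume. Thus the two copies of $\cO_{\Hol}$ form a Howe pair, and a Calabi-Yau threefold with holonomy $SU(3)$ gives a geometric commutant realization of Odake's algebra. We do not know whether exceptional values of $\hbar$ ever occur.

The lower bound for $\cC_\pm$ is an existence statement of the kind just recalled, and we give a uniform argument for it. The main work is the upper bound, which has three steps. Elliptic estimates show that chiral fields have limits as $\hbar\to0$. These limits are conserved currents of the wave map equation, and we show that their leading terms are invariant under $\gk[t]$, where $\gk$ is the complexified holonomy algebra. Here the use of a Bochner argument and of Hamiltonian vector fields is modeled on \cite{So,LS2}. Finally, we determine the $\gk[t]$-invariants. For $SU(m)$ and $Sp(m)$ this follows from the arc space invariant theory of \cite{LS1}. For $G_2$ and $Spin(7)$ we deduce it from Teleman's vanishing theorem \cite{T1}, by showing that certain sheaves of coinvariants remain torsion-free where the marked points collide.

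In the last section we prove that intersecting the algebras $\cO_K$ corresponds to generating groups. This settles a question about connected sums of exceptional holonomy which Fiset and Galdeano studied numerically \cite{FG}.

\section{Vertex algebras}

We follow the conventions of \cite{K}, and our vertex algebras may have odd parts. We write $\partial$ for the translation operator, $[a_\lambda b]=\sum_{j\geq0}\lambda^ja_{(j)}b/j!$, and $\cV[h]$ for the subspace of weight $h$. Juxtaposition denotes the normally ordered product, and repeated frame and coordinate indices are summed. A \emph{Neveu-Schwarz vector} is an odd element $G$ such that $G$ and $L=\frac12G_{(0)}G$ satisfy the $N=1$ superconformal relations, with $[G_\lambda G]=2L+\frac c3\lambda^2$.

\begin{example}[Free fields]
Let $V=\R^n\otimes\C$. The free fermion algebra $\cF$ has generators $\psi_a$ with $[{\psi_a}_\lambda\psi_b]=\delta_{ab}$. Let $\cV=\cV(V)$ be its tensor product with the Heisenberg algebra, $[{\alpha_a}_\lambda\alpha_b]=\lambda\delta_{ab}$. Then $\cV$ is unitary, and $G=\alpha_a\psi_a$ is a Neveu-Schwarz vector with $c=3n/2$.

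Filtering by the number of bosons gives the vertex algebra
$$\cP=\gr\cV=\C[J_\infty V]\otimes\cF .$$
The first factor is central. It is the polynomial algebra on the coefficients of a $V$-valued series $P(z)=\sum_{k\geq0}P_kz^k$, where $P_k$ has weight $k+1$. Let $\Psi(z)$ be the $V$-valued field with components $\psi_a(z)$, and let $\Gamma\in\cP$ be the symbol of $G$, so that $\Gamma(z)=P(z)\cdot\Psi(z)$.

For $\xi(z)\in\mathfrak{so}(V)\otimes\C[J_\infty V][[z]]$, let $\delta_\xi$ be the operator on $\cP$ with
$$\delta_\xi1=0,\qquad[\delta_\xi,P(z)]=\xi(z)P(z),\qquad[\delta_\xi,\Psi(z)]=\xi(z)\Psi(z).$$
It depends $\C[J_\infty V]$-linearly on $\xi$. For a subalgebra $\gk\subset\mathfrak{so}(V)$, the operators $-\delta_{xz^k}$ with $x\in\gk$ define an action of $\gk[t]$. On $\cF$ it is the action of the nonnegative modes of the usual currents.
\end{example}

\begin{example}[Special holonomy algebras]\label{list}
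Let $K\subset SO(n)$ be one of the groups below, with complexified Lie algebra $\gk$. The commutant $\cA_K=\cF^{\gk[t]}$ is well known \cite{GKO,SV,LS1}.
\begin{enumerate}[(i)]
\item For $K=SO(n)$, $n\geq4$, we have $\cA_K=\C$.
\item For $K=SU(m)$, $n=2m\geq6$, it is the lattice algebra $V_{\sqrt m\mathbb Z}$. It is strongly generated by a current and two determinants, of charges $0,\pm m$.
\item For $K=Sp(m)$, $n=4m$, it is $L_m(\mathfrak{sl}_2)$, strongly generated by three currents.
\item For $K=G_2$, $n=7$, it is the simple $N=1$ algebra with $c=7/10$, strongly generated in weights $3/2$ and $2$.
\item For $K=Spin(7)$, $n=8$, it is the simple Virasoro algebra with $c=1/2$.
\end{enumerate}
In cases (iv) and (v),
\begin{equation}\label{branch}
\cF=\bigoplus_\lambda L_\lambda\otimes M_\lambda ,
\end{equation}
where $L_\lambda$ runs over the irreducible integrable $\hat\gk$-modules of level one, and the $M_\lambda$ are inequivalent irreducible $\cA_K$-modules. For $G_2$ we have $\lambda=\mathbf1,\mathbf7$, and the $M_\lambda$ have lowest weights $0,\frac1{10}$. For $Spin(7)$ we have $\lambda=\mathbf1,\mathbf7,\mathbf8$, with lowest weights $0,\frac12,\frac1{16}$.

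Let $\cO_K\subset\cV$ be the subalgebra generated by $\cA_K$ and $G$. It is unitary, hence simple. In the five cases it is the $N=1$ algebra, Odake's algebra \cite{O}, the small $N=4$ algebra, and the two Shatashvili-Vafa algebras \cite{SV}.

More generally, suppose that $V=V_0\oplus V_1\oplus\dots\oplus V_s$ and $K=K_1\times\dots\times K_s$, where $K_i$ acts on $V_i$ as in the list. We then set
$$\cO_K=\cV(V_0)\otimes\cO_{K_1}\otimes\dots\otimes\cO_{K_s}\subset\cV .$$
If $M$ is compact, connected and Ricci-flat, the theorems of Cheeger-Gromoll, de Rham and Berger show that its universal cover is $\R^k\times M_1\times\dots\times M_s$, where each $M_i$ is compact with holonomy group in the list \cite{Be}. So the identity component $K$ of $\Hol\subset O(n)$ has the above form. The group $\Hol$ acts on $\cO_K$, with $K$ acting trivially, and we define
$$\cO_{\Hol}=(\cO_K)^{\Hol}.$$
\end{example}

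\begin{example}[The chiral de Rham complex]
On a coordinate chart, $\Omega$ is the $bc\beta\gamma$-system with smooth functions of $\gamma^i=x^i$, and $[{\beta_i}_\lambda\gamma^j]=[{b_i}_\lambda c^j]=\delta_i^j$ \cite{MSV,LL}. The weights of $\gamma,b,c,\beta$ are $0,\frac12,\frac12,1$, and $\Omega(M)=\bigoplus_h\Omega(M)[h]$. There is an odd derivation $S$ with $S\gamma^i=c^i$, $Sb_i=\beta_i$ and $S^2=\partial$.

Equip $E=(TM\oplus T^*M)\otimes\C$ with the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$, the Dorfman bracket, and the projection $\pi$ to vector fields. For $e=X+\xi$, put $\psi(e)=X^ib_i+\xi_ic^i$ and $J(e)=S\psi(e)$. These fields and the functions generate $\Omega$, and by \cite{H1},
\begin{gather*}
[\psi(e)_\lambda\psi(e')]=\langle e,e'\rangle,\qquad[J(e)_\lambda\psi(e')]=\psi([e,e']),\\
[J(e)_\lambda J(e')]=J([e,e'])+\lambda\langle e,e'\rangle,\qquad[J(e)_\lambda f]=\pi(e)f .
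\end{gather*}
A metric $g$ gives a global Neveu-Schwarz vector of central charge $3n$ \cite{BHS},
$$\mathbf G=\beta_ic^i+(\partial\gamma^i)b_i-\partial S\log\sqrt{\det g}.$$
Its Virasoro element $\mathbf L$ is a conformal vector, $\mathbf G_{(0)}=S$, and $\mathbf G_{(1)}\psi(e)=\dv\pi(e)$.
\end{example}

\subsection{The commutant construction}\label{comm}
We write $\Com(L,\Omega)$ for the subalgebra annihilated by all $L_{(j)}$ with $j\geq0$. Suppose that the conformal vector is a sum of commuting Virasoro elements $L_\pm$, with modes $L^\pm_k$. Then $\partial_\pm=L^\pm_{-1}$ are commuting derivations with sum $\partial$.

The algebras $\cC_\pm=\Com(L_\mp,\Omega)$ commute with each other. Indeed, for $u\in\cC_+$ and $v\in\cC_-$ we have $\partial_+(u_{(j+1)}v)=-(j+1)u_{(j)}v$, so $u_{(j)}v=0$ for $j\geq0$ by descending induction. Since $L_\pm\in\cC_\pm$, they form a Howe pair. The problem is to say what they are.

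\section{Some general features of $\cC_+$ and $\cC_-$}

Write $X_\pm=X\pm gX$, and let $E=E_+\oplus E_-$ be the corresponding decomposition. Choose a local orthonormal frame $E_a$ of $TM$, and put $\omega_{abc}=g(\nabla_{E_a}E_b,E_c)$. The sections
$$e_a=\tfrac1{\sqrt2}(E_a)_+,\qquad e_{\bar a}=\tfrac i{\sqrt2}(E_a)_-$$
form an orthonormal frame $e_A$ of $E$. Set $F_{ABC}=\langle[e_A,e_B],e_C\rangle$, which is totally skew, and $d_A=\dv\pi(e_A)$. We have
\begin{equation}\label{brack}
[X_-,Y_+]_+=(\nabla_XY)_+,\qquad[Y_+,X_-]_-=(\nabla_YX)_-,
\end{equation}
\begin{equation}\label{flux}
\sqrt2F_{abc}=\omega_{abc}+\omega_{bca}+\omega_{cab},\qquad\sqrt2F_{\bar abc}=i\omega_{abc},\qquad\sqrt2d_b=\omega_{aba}.
\end{equation}

The $\psi_A=\psi(e_A)$ are free fermions. They commute with the functions and with
$$\hat J_A=J(e_A)+\tfrac12F_{ABC}\psi_B\psi_C .$$
So locally $\Omega=\cB\otimes\cF_+\otimes\cF_-$, where $\cF_+$ and $\cF_-$ are generated by the $\psi_a$ and the $\psi_{\bar a}$. The algebra $\cB$ is generated by the functions and the $\hat J_A$, and is purely even. Hence an odd element is determined by its brackets with the $\psi_A$. Since $[{\psi_A}_\lambda\mathbf G]=J(e_A)-(\lambda+\partial)d_A$, we obtain the following analogue of the Kac-Todorov formula:
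\begin{equation}\label{KT}
\mathbf G=\hat J_A\psi_A-\tfrac16F_{ABC}\psi_A\psi_B\psi_C-\partial(d_A\psi_A).
\end{equation}

Let $\sigma$ be the parity automorphism of $\cF_+$, extended trivially to the other two factors. For a section $e$ of $E_+$, the $\sigma$-odd part of $J(e)$ is $\psi_{\bar b}\psi([e_{\bar b},e]_+)$. This does not depend on the frame, and the same holds for sections of $E_-$. So $\sigma$ is globally defined. Let $G_+$ and $G_-$ be the $\sigma$-odd and $\sigma$-even parts of $\mathbf G$, and put $S_\pm=(G_\pm)_{(0)}$. For $e\in E_+$ and $e'\in E_-$,
\begin{equation}\label{Spm}
S_-\psi(e)=\psi_{\bar b}\psi([e_{\bar b},e]_+),\qquad S_+\psi(e')=\psi_b\psi([e_b,e']_-).
\end{equation}

\begin{lemma}\label{split}
If $g$ is Ricci-flat, $G_+$ and $G_-$ are commuting Neveu-Schwarz vectors of central charge $3n/2$, and their Virasoro elements satisfy $L_++L_-=\mathbf L$.
\end{lemma}

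\begin{proof}
The element $\sigma\mathbf L-\mathbf L$ commutes with all $\psi_A$, so it lies in $\cB$. It is also $\sigma$-odd, so it is zero. Therefore the $\sigma$-odd part of $[\mathbf G_\lambda\mathbf G]$ vanishes. Functions are $\sigma$-even, and skew-symmetry now gives
$$[{G_+}_\lambda G_-]=(\lambda+\tfrac12\partial)N,\qquad N=N_{a\bar b}\psi_a\psi_{\bar b},$$
for some functions $N_{a\bar b}$. The commutator formula yields $\frac12N_{(0)}=[(G_+)_{(1)},S_-]$. We apply this to $\psi(Y_+)$. By \eqref{brack} and \eqref{Spm},
$$(G_+)_{(1)}\big(\psi_{\bar b}\psi(Z_+)\big)=-\psi([Z_+,e_{\bar b}]_-)-(\dv Z)\psi_{\bar b},$$
and therefore
$$\tfrac12N_{(0)}\psi(Y_+)=\tfrac i{\sqrt2}\big(E_b\dv Y-\dv\nabla_{E_b}Y+\operatorname{tr}(\nabla E_b\circ\nabla Y)\big)\psi_{\bar b}.$$
The expression in parentheses is $-\mathrm{Ric}(E_b,Y)$; compare the generalized Ricci tensor of \cite{SeV}. So $N=0$, and $G_\pm$ commute.

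Choose a frame with $\omega=0$ at a given point. At that point, Wick's theorem applied to \eqref{KT} gives
$$(G_+)_{(2)}G_+=n-4\pi(e_a)d_a=n+\mathrm{scal}=n .$$
Hence $[{G_\pm}_\lambda G_\pm]=2L_\pm+\frac n2\lambda^2$ with $L_++L_-=\mathbf L$. Finally, $[{L_\pm}_\lambda G_\pm]=[\mathbf L_\lambda G_\pm]=(\partial+\frac32\lambda)G_\pm$, and the Virasoro relations follow from the Jacobi identity.
\end{proof}

From now on $g$ is Ricci-flat. We discuss $\cC_+$, since the arguments for $\cC_-$ are symmetric.

For the rest of this section, suppose that the holonomy group is a group $K$ from the list in Example \ref{list}. We use frames from the holonomy bundle. Each of them embeds $\cA_K$ in $\cF_+$. A change of frame by a $K$-valued function $k$ acts on $\cF_+$ through the arc $e^{t\partial}k$, which fixes $\cA_K$ because $K$ is connected. So we get a global embedding $\cA_K\subset\Omega(M)$. Let $\cU$ be the subalgebra generated by $\cA_K$ and $G_+$.

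\begin{lemma}\label{surj}
We have $\cU\subset\cC_+$. There is a surjective homomorphism $\cU\to\cO_K$ which is the identity on $\cA_K$ and sends $G_+$ to $G$.
\end{lemma}

\begin{proof}
The fermions $\psi_b$ enter $G_-$ only through the term $-\frac12F_{\bar abc}\psi_{\bar a}\psi_b\psi_c$. By \eqref{flux}, this involves only currents of $\gk$. So $\cA_K$ commutes with $G_-$, and $\cU\subset\cC_+$.

By \eqref{KT} and \eqref{flux},
$$G_+=I_a\psi_a-\tfrac1{2\sqrt2}\,\omega_{abc}\big((\psi_b\psi_c)_{(-1)}\psi_a\big),$$
where the $I_a$ commute with $\cF_+$. Consider an operator built from modes of $\cA_K$ which kills $\psi_1$. It commutes with $K$ and $\hat\gk$, so it kills all $\psi_a$ and their $\hat\gk$-descendants. Hence it kills both $G_+$ and $G$.

Let $\cU'\subset\cU\times\cO_K$ be generated by the diagonal copy of $\cA_K$ and by $G'=(G_+,G)$. Then $G'$ is a Neveu-Schwarz vector. Its Virasoro element $L'$ acts on $\cA_K$ as the conformal vector of $\cF$ does, so $S'=G'_{(0)}$ squares to $\partial$ on $\cU'$. Moreover, the $\cA_K$-module $\cM'$ generated by $G'$ is a quotient of the module $\cM$ generated by $\psi_1$.

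Let $a_i$ be the strong generators of $\cA_K$ from Example \ref{list}. We claim that $\cU'$ is strongly generated by
\begin{equation}\label{gens}
a_i,\qquad S'a_i,\qquad G',\qquad L'.
\end{equation}
First, $\cM$ is spanned by products of negative modes $(a_i)_{(-j)}$ applied to $\psi_1$ and the vectors $(a_i)_{(0)}\psi_1$. In case (iii), these vectors span the lowest weight space. In case (ii), they span the Heisenberg highest weight spaces of charges $\pm1$ and $\pm(m-1)$, from which the others are reached by negative modes. In cases (iv) and (v), use the singular vector of $\cM$ at level $3/2$ and $2$, respectively.

Let $\cU''$ be the span of the normally ordered monomials in \eqref{gens} and their derivatives. It is stable under $\partial$ and $S'$. By skew-symmetry, $(a_i)_{(0)}G'$ equals $\pm S'a_i$ up to derivatives of elements of $\cM'$ of lower weight. Induction on weight gives $\C[\partial]\cM'\subset\cU''$. This space contains $G'$ and the $S'a_i$, and is stable under $\cA_K$. So the brackets of $a_i$ with all of \eqref{gens} lie in $\cU''$. The remaining brackets are obtained from these by applying $S'$ and skew-symmetry, or are Neveu-Schwarz relations. Now move annihilation modes to the right, and use induction on the sum of the weights of the generators in a word. This shows that $\cU''=\cU'$, as claimed.

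In particular, $\cU'[0]=\C1$. The kernel of $\cU'\to\cU$ is thus a graded ideal of $0\times\cO_K$ with no component of weight zero. It vanishes because $\cO_K$ is simple. So $\cU\cong\cU'$ maps onto $\cO_K$.
\end{proof}

\section{The invariants of $\gk[t]$}

The purpose of this section is to prove the following first fundamental theorem.

\begin{thm}\label{fft}
For each group $K$ in the list of Example \ref{list}, the vertex algebra $\cP^{\gk[t]}$ is generated by $\cA_K$ and $\Gamma$.
\end{thm}

Both $\cA_K$ and $\Gamma$ are clearly invariant. We treat the classical and exceptional groups separately.

\begin{proof}[Proof for the classical groups]
Let $K=SU(m)$ or $Sp(m)$, and filter $\cP$ by the number of fermions. By \cite[Theorem 1.1]{LS1}, for any sum of standard modules and their duals, the arc space invariants of $SL_m$ and $Sp_{2m}$ are generated as a differential algebra by the classical invariants. The number of copies is arbitrary, so by polarization the same holds when some of the variables are odd \cite{LSS2}. Thus the invariants in the associated graded algebra are generated by $(\operatorname{Sym}V\otimes\Lambda V)^K$. By Weyl's theorem, this algebra is generated by the pairings and, for $SU(m)$, the determinants with at most one even argument. These are spanned by the symbols of $a_i$, $\Gamma$, $\Gamma_{(0)}a_i$ and $\Gamma_{(0)}\Gamma$. Induction on the filtration finishes the proof.

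Let $K=SO(n)$, and regard an invariant $w$ as an equivariant polynomial map from arcs $P(z)$ to $\cF$. For $I=(i_1>\dots>i_r\geq1)$, put $\Gamma_I=\Gamma_{(-i_1)}\cdots\Gamma_{(-i_r)}1$. The vectors $\Gamma_I(P)$ are linearly independent whenever $P_0\neq0$, as their components of highest weight show. If $P_0\cdot P_0\neq0$, the arc group moves $P(z)$ to a scalar series times the first basis vector. Then $w(P)$ lies in $\cF^{\mathfrak{so}_{n-1}[t]}$, which is generated by $\psi_1$ and spanned by the $\Gamma_I(P)$. So $w=\sum c_I\Gamma_I$, with finitely many invariant rational functions $c_I$ which are regular for $P_0\neq0$. They are therefore polynomials. By \cite{LSS1}, they are polynomials in the coefficients of $P(z)\cdot P(z)$, which is the field of $\Gamma_{(0)}\Gamma$.
\end{proof}

Now let $K=G_2$ or $Spin(7)$. Normalize long roots to have squared length $2$, and put $\kappa=h^\vee+1$, which is $5$ or $6$. For a dominant weight $\mu$, set
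$$\ell(\mu)=\sum_{\alpha>0}\nu\big((\mu+\rho,\alpha)\big),\qquad\nu(x)=\lceil x/\kappa\rceil-1 .$$
This counts the walls separating $\mu+\rho$ from the fundamental alcove. Let $L_\lambda^\vee$ be the restricted dual of $L_\lambda$. Teleman's theorem \cite{T1,T2} states that for distinct $z_1,\dots,z_s\in\C$, and the evaluation modules $V_{\mu_j}(z_j)$ of highest weights $\mu_j$,
\begin{equation}\label{tel}
H_i\big(\gk[t],\gk;\ L_\lambda^\vee\otimes V_{\mu_1}(z_1)\otimes\dots\otimes V_{\mu_s}(z_s)\big)=0\quad\text{unless}\quad i=\sum_j\ell(\mu_j).
\end{equation}
If some $\mu_j+\rho$ lies on a wall, all of these groups vanish. For $s=1$ they are finite-dimensional by \cite{GL}.

\begin{lemma}\label{length}
If $V_\mu$ occurs in $V^{\otimes r}$, then $\ell(\mu)\leq\max(r-2,0)$.
\end{lemma}

\begin{proof}
For $G_2$, let $x,y\geq1$ be the Dynkin labels of $\mu+\rho$, with $x$ at the short root. Pairing with the highest root gives $x+2y\leq r+3$. The numbers $(\mu+\rho,\alpha)$ are
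$$y,\quad x+y,\quad x+2y,\quad\tfrac x3,\quad\tfrac{x+3y}3,\quad\tfrac{2x+3y}3,$$
and they are at most
$$\tfrac{r+2}2,\quad r+2,\quad r+3,\quad\tfrac{r+1}3,\quad\tfrac{3r+8}6,\quad\tfrac{2r+5}3 .$$
For $r=1,\dots,14$, the resulting bounds for $\ell(\mu)$ are
$$0,0,1,2,2,3,3,5,7,7,7,7,9,10 .$$
For $r\geq15$, we have $\ell(\mu)<\frac45r+\frac{28}{15}\leq r-1$.

For $Spin(7)$, write $\mu+\rho=(x_1,x_2,x_3)$, so that $2x_1\leq r+5$, $2x_2\leq r+3$ and $2x_3\leq r+1$. The numbers $(\mu+\rho,\alpha)$ are the $x_i$ and the $x_i\pm x_j$ with $i<j$. For $r\leq4$, only $x_1+x_2\leq r+4$ and $x_1+x_3\leq r+3$ can exceed $6$, and the claim follows. In general $\nu(x_i+x_j)+\nu(x_i-x_j)\leq\nu(2x_i)$, so
$$\ell(\mu)\leq2\nu(r+5)+\nu(r+3)+\nu(\tfrac{r+5}2)+\nu(\tfrac{r+3}2)+\nu(\tfrac{r+1}2).$$
For $r=5,\dots,15$, the right side is $3,3,3,6,6,8,8,9,9,11,11$. For $r\geq16$, it is less than $\frac34r+\frac{35}{12}\leq r-1$.
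\end{proof}

Put $R=\C[t_1,\dots,t_r]$, so that $V[t]^{\otimes r}=V^{\otimes r}\otimes R$. Consider the graded $R$-module of coinvariants
$$Q_\lambda=\big(L_\lambda^\vee\otimes V[t]^{\otimes r}\big)_{\gk[t]}.$$

\begin{lemma}\label{torsion}
$Q_\lambda$ is a finitely generated torsion-free $R$-module.
\end{lemma}

\begin{proof}
The relative Chevalley complex of $(\gk[t],\gk)$ with coefficients in $L_\lambda^\vee\otimes V[t]^{\otimes r}$ is a graded complex of free $R$-modules, bounded below in both degrees, with $H_0=Q_\lambda$. Its fiber at the origin has finite-dimensional homology. So it is homotopy equivalent to a finite complex $F$ of finitely generated free modules.

Suppose that the coordinates of $z\in\C^r$ coincide in groups of sizes $r_1,\dots,r_s$. By \eqref{tel} and Lemma \ref{length}, the fiber of $F$ at $z$ has no homology in degrees above $\sum_j\max(r_j-2,0)$. If $z$ is a general point of the subvariety defined by a prime $\mathfrak p$ of height $e$, then $\sum_j(r_j-1)\leq e$. Therefore $F_{\mathfrak p}$ is equivalent to a free complex of length at most $\max(e-1,0)$.

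If $F$ had higher homology, we could localize at a minimal prime of its support. There the higher homology has finite length, which contradicts the acyclicity lemma of Peskine-Szpiro \cite{PS}. So $F$ resolves $Q_\lambda$. The Auslander-Buchsbaum formula now shows that $(Q_\lambda)_{\mathfrak p}$ has positive depth whenever $e>0$. Hence $Q_\lambda$ has no nonzero associated prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fft} for $G_2$ and $Spin(7)$]
An invariant of degree $r$ in $P$ is the restriction to the diagonal of a $\gk[t]$-equivariant map $V[t]^{\otimes r}\to\cF$ which vanishes in high degrees. By \eqref{branch}, such maps form the graded dual of $Q=\bigoplus_\lambda Q_\lambda\otimes M_\lambda^\vee$. Write $\psi[vt^k]=\psi(v)_{(k)}$, and consider the maps
\begin{equation}\label{maps}
v_1\otimes\dots\otimes v_r\mapsto\mathsf a_0\,\psi[t^{n_1}v_1]\,\mathsf a_1\cdots\mathsf a_{r-1}\,\psi[t^{n_r}v_r]\,1 ,
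\end{equation}
where $n_i\in\mathbb Z$ and the $\mathsf a_i$ are built from modes of $\cA_K$. They are equivariant, and restrict to $\mathsf a_0\Gamma_{(n_1)}\mathsf a_1\cdots\Gamma_{(n_r)}1$. The graded pieces of $Q$ are finite-dimensional. So it suffices to show that a homogeneous $\zeta\in Q$ killed by all the maps \eqref{maps} is zero.

The level one fusion rules for $V$ are $0$ or $1$. Hence the component of $\psi(v)(z)$ from $L_\lambda\otimes M_\lambda$ to $L_{\lambda'}\otimes M_{\lambda'}$ has the form $\mathcal Y_\lambda^{\lambda'}(v,z)\otimes\mathcal X_\lambda^{\lambda'}(z)$, where $\mathcal Y_\lambda^{\lambda'}$ is an intertwining operator for $\hat\gk$. Every component allowed by the fusion rules is nonzero. Indeed, the allowed transitions are $\mathbf1\leftrightarrow V$ and $V\leftrightarrow\mathbf7$. They are realized by wedge product and contraction between $\C$, $V$, and the $7$-dimensional complement of $\gk$ in $\Lambda^2V$.

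For fixed $n_i$, the value of \eqref{maps} on $\zeta$ involves only finitely many weight spaces. By the density theorem, we may therefore let each $\mathsf a_i$ be any homogeneous operator of rank one on a single $M_\lambda$. The matrix coefficients of $\mathcal X_\lambda^{\lambda'}(z)$ between homogeneous vectors are monomials in $z$. Summing over the $n_i$, we find that each component of $\zeta$ in $Q_\lambda$ is killed by all the products
$$\big\langle\,\cdot\,,\ \mathcal Y^{\lambda}_{\lambda_1}(\cdot,z_1)\,\mathcal Y^{\lambda_1}_{\lambda_2}(\cdot,z_2)\cdots\mathcal Y^{\lambda_{r-1}}_{\mathbf1}(\cdot,z_r)1\big\rangle ,$$
with $t_i$ evaluated at $z_i$. For $|z_1|>\dots>|z_r|>0$, these products converge and form a basis of the space of conformal blocks \cite{TK,TUY}. That space is dual to the fiber of $Q_\lambda$ at $z$. So the components of $\zeta$ vanish in all fibers over an open set, and are torsion. By Lemma \ref{torsion}, $\zeta=0$.
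\end{proof}

Since invariants of a product of groups are tensor products, Theorem \ref{fft} shows that for every $K$ in Example \ref{list},
\begin{equation}\label{lower}
\cP^{\gk[t]}\subset\gr\cO_K .
\end{equation}

\section{The large volume limit}

Let $M$ be compact, connected and Ricci-flat, and let $K$ be the identity component of $\Hol$. We apply Section 3 to the metric $g/\hbar$. The symbols $E_a$, $\omega$, $R$ will still refer to $g$, with $R$ now denoting curvature, and frames are taken from the holonomy bundle. Put
$$\tilde\beta_i=\hbar\beta_i,\qquad\tilde b_i=\hbar^{1/2}b_i,\qquad\tilde c^i=\hbar^{-1/2}c^i .$$
Consider the $\C[\hbar]$-span of the monomials in functions, $\tilde\beta,\tilde b,\tilde c$, and their derivatives. It is closed under all products and under changes of coordinates. Call its quotient by $\hbar$ the \emph{classical limit} $\Omega^{\cl}$.

This span contains $\psi_A$, $p_A=\hbar^{1/2}J(e_A)$, and $\hbar^{1/2}G_\pm$. Locally $\Omega^{\cl}=\cZ\otimes\cF_+\otimes\cF_-$, where $\cZ$ is central and is the polynomial algebra over $C^\infty$ in the $\partial^kp_A$. The functions $F_{ABC}$ and $d_A$ scale as $\hbar^{1/2}$. So modulo $\hbar$,
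\begin{equation}\label{clas}
\hbar^{1/2}G_+\equiv p_a\psi_a,\qquad\hbar^{1/2}G_-\equiv p_{\bar a}\psi_{\bar a},\qquad\hbar L_-\equiv\tfrac12p_{\bar a}p_{\bar a}.
\end{equation}
The last element is central, and so is its analogue for $L_+$. Hence the operators $L^\pm_k$ with $k\geq-1$ preserve the span, and $\partial_\pm$ descend to $\Omega^{\cl}$.

\begin{lemma}\label{normal}
$\Omega^{\cl}(M)$ is isomorphic to the space of sections of the bundle with fiber $\cP\otimes\cP$ associated to the holonomy bundle. Let $P_\pm(z)$ be the series $P(z)$ in the two factors, and let $X(z)=\int_0^zP_+$. Under this isomorphism,
\begin{equation}\label{dminus}
\partial_-=1\otimes\partial+P_-^a(0)\big(\nabla_{E_a}+\delta_{\xi_a}\otimes1\big),
\end{equation}
where $\xi_a(z)$ is a series in $P_+$ equal to $R(E_a,X(z))$ plus terms of degree at least two.
\end{lemma}

\begin{proof}
Define vectors with components in $\Omega^{\cl}$ by
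$$u_+=\tfrac1{\sqrt2}p_aE_a,\qquad u_-=\tfrac i{\sqrt2}p_{\bar a}E_a,\qquad\psi_+=\psi_aE_a,\qquad\psi_-=\psi_{\bar a}E_a .$$
By \eqref{flux} and \eqref{Spm},
$$\hbar^{-1/2}S_-f=\tfrac i{\sqrt2}(E_af)\psi_{\bar a},\qquad\hbar^{-1/2}S_-\psi_b=\tfrac i{\sqrt2}\omega_{abc}\psi_{\bar a}\psi_c .$$
Apply $\hbar^{1/2}S_-$, using \eqref{clas} and $S_-^2=\partial_-$. This computes $\partial_-f$ and $\partial_-\psi_b$ in $\Omega^{\cl}$. Applying $\hbar^{1/2}S_+$ to the second formula then computes $\partial_-p_b$. Let $\mathsf A_\pm\in\gk\otimes\cZ$ be the connection form evaluated on $u_\pm$, and put $\nabla_\pm=\partial_\pm+\mathsf A_\pm$. The result, together with its symmetric counterpart, is
\begin{equation}\label{wave}
\partial_\pm f=df(u_\pm),\qquad\nabla_\mp u_\pm=0,\qquad\nabla_\mp\psi_\pm=0 .
\end{equation}
These are the wave map equations with parallel fermions.

For $y\in\cZ$, put $y(z_+,z_-)=e^{z_+\partial_++z_-\partial_-}y$. The field of $y$ is then $y(z,z)$. Let $\Pi_+(z_+,z_-)$ be parallel transport for the connection $\mathsf A_\pm(z_+,z_-)$, from the origin along the $z_+$-axis and then in the $z_-$-direction. Define $\Pi_-$ with the two directions interchanged. Both are orthogonal matrices over $\cZ[[z_+,z_-]]$. Set
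$$P_\pm(z)=\Pi_\pm(z,z)^{-1}u_\pm(z,z),\qquad\Psi_\pm(z)=\Pi_\pm(z,z)^{-1}\psi_\pm(z).$$
By \eqref{wave}, the coefficients of $P_\pm$ are $\nabla_\pm^ku_\pm/k!$. They are related to the $\partial^ku_\pm$ by a triangular substitution, so they freely generate $\cZ$ over $C^\infty$. The $\Psi_\pm$ satisfy the free fermion relations over $\cZ$, and the monomials in their creation modes form a $\cZ$-basis. All of these series transform as vectors under a change of frame. This gives the isomorphism.

The formula for the variation of parallel transport gives
\begin{align*}
\partial_-\Pi_-&=\partial_{z_-}\Pi_-+\Pi_-\mathsf A_-(0,0),\\
\partial_-\Pi_+&=-\mathsf A_-(z_+,z_-)\Pi_++\Pi_+\big(\mathsf A_-(0,0)-\xi(z_+)\big),
\end{align*}
where
$$\xi(z)=\int_0^z\big(\Pi_+^{-1}R(u_-,u_+)\Pi_+\big)(z',0)\,dz'.$$
Combining this with \eqref{wave} and $\partial_-=\partial-\partial_+$, we obtain
$$\nabla_-P_-=\partial_zP_-,\quad\nabla_-\Psi_-=\partial_z\Psi_-,\quad\nabla_-P_+=\xi P_+,\quad\nabla_-\Psi_+=\xi\Psi_+ .$$
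Along the $z_+$-axis, the transports of $u_-$ and $u_+$ to the origin are $P_-(0)$ and $P_+(z')$. The transport of the curvature tensor is $R$ plus terms of positive degree in $P_+$. So $\xi=P_-^a(0)\xi_a$, with $\xi_a$ as stated. Since $\partial_-1=0$, this proves \eqref{dminus}.
\end{proof}

In the next lemma $X(z)=\int_0^zP$, and curvature tensors are written in frames of the holonomy bundle.

\begin{lemma}\label{generate}
Let $w\in\cP$ be $K$-invariant. Suppose that $\delta_{R(v,X)}w=0$ for all $v\in V$, and for the curvature tensor $R$ at every point of $M$. Then $w\in\cP^{\gk[t]}$.
\end{lemma}

\begin{proof}
The space of Ricci-flat algebraic curvature tensors with values in $\gk$ is a sum of inequivalent irreducible modules, one for each simple ideal of $\gk$. The summand for an ideal with highest root vector $\eta$ is generated by $\eta\otimes\eta$ \cite{Sa}. By the Ambrose-Singer theorem, the curvature of $M$ has a nonzero component in each summand. The tensors $R$ satisfying the hypothesis form a $K$-submodule, so they include each $\eta\otimes\eta$.

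The $\mathfrak{sl}_2$ of the highest root decomposes $V$ as $U\oplus U^*\oplus V'$, where $\dim U=2$ and $V'$ is trivial. Let $Z(z)$ be the $U$-component of $X(z)$. Choose coordinates on $U$ in which $\eta$ is the Jacobian matrix of $Z_2\,\partial/\partial Z_1$. For a divergence-free polynomial vector field $\theta$ on $U$ vanishing at the origin, let $\theta'$ be its Jacobian matrix, and put
$$\delta^\theta=\delta_{\theta'(Z(z))}.$$
Then $\delta^\theta Z=\theta(Z)$. The chain rule therefore gives $[\delta^{\theta_1},\delta^{\theta_2}]=\delta^{[\theta_1,\theta_2]}$.

For $R=\eta\otimes\eta$ we have $R(v,X)=(\eta v\cdot X)\eta$, which equals $Z_2\eta$ for a suitable $v$. Thus $\delta^\theta w=0$ for $\theta=Z_2^2\,\partial/\partial Z_1$. By $SL(U)$-invariance, the same holds for every field with a cubic Hamiltonian. Cubic polynomials generate all polynomials of degree at least three under the Poisson bracket. Hence $\delta_{Z_2^j\eta}w=0$ for all $j\geq1$.

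Now $Z_2(z)=yz+O(z^2)$, where $y$ is a component of $P_0$. So $y^j\delta_{z^j\eta}w$ is a combination of the $\delta_{z^k\eta}w$ with $k>j$. These vanish for large $k$, and by descending induction they vanish for all $k\geq1$. The $K$-conjugates of the vectors $\eta$ span $\gk$, which proves the lemma.
\end{proof}

Define
$$d_h=\dim\,(\cP^{\gk[t]})^{\Hol}[h].$$

\begin{thm}\label{classical}
The kernel of $\partial_-$ on $\Omega^{\cl}(M)[h]$ has dimension at most $d_h$.
\end{thm}

\begin{proof}
The operator \eqref{dminus} raises the weight in the second factor by exactly one. So we may assume that a kernel element $w$ is homogeneous for this weight. The component of $w$ of lowest degree in $P_-$ is killed by $1\otimes\partial$, and $\partial$ is injective on $\cP$ in positive weight. Hence $w$ takes values in $\cP\otimes1$, and
$$\nabla_{E_a}w+\delta_{\xi_a}w=0\qquad\text{for all }a .$$
Expand $w=w_r+w_{r+1}+\cdots$ by degree in $P_+$, with $w_r\neq0$. The two lowest equations are
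$$\nabla w_r=0,\qquad\nabla_{E_a}w_{r+1}=-\delta_{R(E_a,X)}w_r .$$
So $w_r$ is a $\Hol$-invariant vector of $\cP$. Take the divergence of the second equation. By the contracted Bianchi identity and Ricci-flatness, $(\nabla_{E_a}R)(E_a,\cdot)=0$, so $\nabla^*\nabla w_{r+1}=0$. Since $M$ is compact, $w_{r+1}$ is parallel. Therefore $\delta_{R(E_a,X)}w_r=0$, and Lemma \ref{generate} shows that $w_r\in\cP^{\gk[t]}$. Thus the associated graded space of the kernel embeds in $(\cP^{\gk[t]})^{\Hol}$.
\end{proof}

\section{The Howe pair structure}

We return to positive values of $\hbar$. Let $N_\hbar[h]$ be the space of $W\in\Omega(M)[h]$ with $L^-_{-1}W=L^-_0W=0$, for the metric $g/\hbar$. It contains $\cC_+[h]$.

In a chart, write $W=\sum\mathsf m\,W_{\mathsf m}$, where the $W_{\mathsf m}$ are functions. Here $\mathsf m$ runs over the finitely many monomials of weight $h$ in the weight-raising modes of $\tilde\beta,\gamma,\tilde b,\tilde c$. Put $D_i=\partial/\partial x^i$. Then $(\tilde\beta_i)_{(0)}=\hbar D_i$, and the weight-lowering modes of $\tilde\beta$ and $\gamma$ are $\hbar$ times constant matrices. The weight-raising modes and the fermion modes are constant matrices. Changes of chart act by differential operators with coefficients polynomial in $\hbar$. At $\hbar=0$ they become the changes of chart of $\Omega^{\cl}$.

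\begin{lemma}\label{small}
For each $h$, we have $\dim N_\hbar[h]\leq d_h$ for all sufficiently small $\hbar$.
\end{lemma}

\begin{proof}
The element $\hbar L_-$ is $-\frac14g^{ij}\tilde\beta_i\tilde\beta_j$ plus terms of degree at most one in $\tilde\beta$. By \eqref{clas}, it is purely bosonic modulo $\hbar$. A weight-preserving monomial in bosonic modes, other than a product of zero modes, contains a weight-lowering mode, and so carries an extra factor of $\hbar$. It follows that
\begin{align*}
L_0^-&=-\tfrac\hbar4\big(g^{ij}+O(\hbar)\big)D_iD_j+O(\hbar)D_i+O(1),\\
L^-_{-1}&=\partial_-^{\cl}+\hbar B_\hbar ,
\end{align*}
where $B_\hbar$ has order at most two and bounded coefficients. The classical operator $\partial_-^{\cl}$ has order one. Its symbol at a covector $k\neq0$ is multiplication by $k(u_-)$, which is injective.

Let $W\in N_\hbar[h]$, and let $U''\Subset U'\Subset U$ be relatively compact open sets in the chart. We use Sobolev norms of the coefficients $W_{\mathsf m}$. The first equation is a uniformly elliptic system whose right side has size $\hbar^{-1}W$. The interior estimate gives
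$$\hbar\|W\|_{s+2,U'}\leq C\|W\|_{s,U}.$$
The interior estimate for $\partial_-^{\cl}$ then gives
$$\|W\|_{s+1,U''}\leq C\big(\hbar\|B_\hbar W\|_{s,U'}+\|W\|_{s,U'}\big)\leq C\|W\|_{s,U},$$
with constants independent of small $\hbar$. By iteration, all interior Sobolev norms are uniformly bounded by the $L^2$-norm.

Choose finitely many relatively compact coordinate domains $U_\alpha$, such that smaller sets $U'_\alpha\Subset U_\alpha$ still cover $M$. Give $\Omega(M)[h]$ the sum of the $L^2(U_\alpha)$ inner products. The changes of chart are differential operators with uniformly bounded coefficients. So the unit ball of $N_\hbar[h]$ is bounded in every $H^s(U_\alpha)$, uniformly in $\hbar$.

Suppose that $N_\hbar[h]$ contains $d$ orthonormal elements for a sequence $\hbar\to0$. A subsequence converges smoothly to $d$ orthonormal sections of $\Omega^{\cl}$, and these are killed by $\partial_-^{\cl}$. By Theorem \ref{classical}, $d\leq d_h$.
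\end{proof}

\begin{lemma}\label{generic}
For each $h$, the function $\dim N_\hbar[h]$ is finite, and is constant outside a closed discrete subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
The space $\Omega(M)[h]$ does not depend on $\hbar$, and $L_-$ is a Laurent polynomial in $\hbar^{1/2}$. Use the unscaled generators, and measure $W_{\mathsf m}$ in $H^{s+j}$, where $j$ is the number of modes of $\beta$ in $\mathsf m$. For these norms, the zero mode and the weight-raising modes of $\beta$ have order one, and the weight-lowering modes of $\gamma$ have order $-1$. All other modes have order zero. Changes of chart are therefore bounded, and we obtain Hilbert completions $\mathsf H^s$ of $\Omega(M)[h]$.

Both $L^-_{-1}$ and $L^-_0$ have order at most two. A term of order two in $L^-_0$ contains no weight-lowering mode. As it preserves the weight, it consists of zero modes. So $L^-_0$ equals $-\frac\hbar4g^{ij}D_iD_j$ up to terms of lower order, and it is elliptic for every $\hbar>0$. Consequently
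$$\mathsf D_\hbar=(L_0^-,L_{-1}^-):\mathsf H^2\to\mathsf H^0\oplus\mathsf H^0$$
has closed range, and its kernel is the finite-dimensional space $N_\hbar[h]$. Thus $\mathsf D_\hbar^*\mathsf D_\hbar$ is a real analytic family of self-adjoint Fredholm operators. The nullity of such a family is constant outside a closed discrete set \cite[Chapter VII]{Ka}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(M,g)$ be a compact, connected, Ricci-flat Riemannian manifold with holonomy group $\Hol$. Define $\cC_\pm\subset\Omega(M)$ using the metric $g/\hbar$.
\begin{enumerate}
\item For every $\hbar>0$, there are embeddings $\cO_{\Hol}\to\cC_\pm$ sending $G$ to $G_\pm$.
\item For each weight $h$, they are bijective in weight $h$ unless $\hbar$ lies in a subset of $(0,\infty)$ with no accumulation point in $[0,\infty)$.
\end{enumerate}
Hence for all but countably many $\hbar$, we have $\cC_\pm\cong\cO_{\Hol}$, and these two copies of $\cO_{\Hol}$ form a Howe pair inside $\Omega(M)$.
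\end{thm}

\begin{proof}
Taking invariants in \eqref{lower} gives
\begin{equation}\label{count}
d_h\leq\dim\cO_{\Hol}[h].
\end{equation}

Suppose first that $\Hol=K$ is in the list of Example \ref{list}. For small $\hbar$, Lemmas \ref{surj} and \ref{small} give
$$\dim\cO_K[h]\leq\dim\cU[h]\leq\dim N_\hbar[h]\leq d_h\leq\dim\cO_K[h].$$
So every relation of weight $h$ between $\cA_K$ and $G$ in $\cO_K$ also holds between $\cA_K$ and $G_+$, for all small $\hbar$. Such a relation is a Laurent polynomial identity in $\hbar^{1/2}$, so it holds for all $\hbar$. Therefore $\cU\cong\cO_K$, which proves (1) in this case.

In general, pass to the universal cover $\tilde M=\R^k\times M_1\times\dots\times M_s$. By \eqref{KT}, $G_\pm$ is the sum of the corresponding elements for the factors. On $\R^k$, the fields $\psi_a$ and $J(e_a)$ in a parallel frame generate $\cV(V_0)$ and commute with $G_-$. Combining this with the first case gives a homomorphism from $\cO_K$ to the commutant of $L_-$ in $\Omega(\tilde M)$. It is injective because $\cO_K$ is simple. Its definition on generators is natural under isometries. So the deck group acts on the image through the surjection $\pi_1(M)\to\Hol/K$. The invariants descend to $M$, which proves (1).

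By Lemmas \ref{small} and \ref{generic}, $\dim N_\hbar[h]\leq d_h$ outside a set with no accumulation point in $[0,\infty)$. For such $\hbar$, part (1) and \eqref{count} give
$$d_h\leq\dim\cO_{\Hol}[h]\leq\dim\cC_+[h]\leq\dim N_\hbar[h]\leq d_h .$$
This proves (2). The last assertion follows by taking the union of the exceptional sets over all $h$, together with \S\ref{comm}.
\end{proof}

\section{The case of connected sums}

Compact manifolds with holonomy $SU(m)$, $Sp(m)$, $G_2$ and $Spin(7)$ exist \cite{J}. Applying the proof of Theorem \ref{main} to them shows that $\cO_K$ and $\cP^{\gk[t]}$ have the same character for these groups. So \eqref{lower} becomes an equality,
\begin{equation}\label{equal}
\gr\cO_K=\cP^{\gk[t]}.
\end{equation}
By taking tensor products, \eqref{equal} also holds for products of these groups, with any trivial summand $V_0$. This has a consequence which refers only to free fields.

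\begin{thm}\label{inter}
Let $K$ be $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$. Let $K'$ and $K''$ be subgroups which generate $K$, each of them a product of groups of types {\rm(ii)--(v)} as in Example \ref{list}. Then inside $\cV$,
$$\cO_{K'}\cap\cO_{K''}=\cO_K .$$
\end{thm}

\begin{proof}
The algebra $\cO_{K'}$ contains $G$ and $\cF^{\gk'[t]}\supset\cA_K$, and likewise for $K''$. So the intersection contains $\cO_K$. Since $\gk$ is simple and is generated by $\gk'$ and $\gk''$, the algebras $\gk'[t]$ and $\gk''[t]$ generate $\gk[t]$. By \eqref{equal},
$$\gr(\cO_{K'}\cap\cO_{K''})\subset\cP^{\gk'[t]}\cap\cP^{\gk''[t]}=\cP^{\gk[t]}=\gr\cO_K .$$
The weight spaces are finite-dimensional, so the inclusion of $\cO_K$ is an equality.
\end{proof}

The two halves of a twisted connected sum $G_2$-manifold determine two distinct subgroups $SU(3)\subset G_2$. For a generalized connected sum $Spin(7)$-manifold, the subgroups are $SU(4)$ and $G_2$. In both cases they generate the whole group, because their Lie algebras are distinct maximal subalgebras. Theorem \ref{inter} therefore gives
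\begin{align*}
\cO_{G_2}&=\big(\cO_{SU(3)}\otimes\cV(\C)\big)\cap\big(\cO_{SU(3)'}\otimes\cV(\C)'\big),\\
\cO_{Spin(7)}&=\cO_{SU(4)}\cap\big(\cO_{G_2}\otimes\cV(\C)\big).
\end{align*}
For the simple algebras, these are the equalities whose validity was examined numerically in \cite[Section 4]{FG}.

\end{document}
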